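\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wh}{\operatorname{Wh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[FINSLER GEOMETRY AND NO CONJUGATE POINTS]{FINSLER GEOMETRY INSIDE RIEMANNIAN MANIFOLDS WITH NO CONJUGATE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every closed reversible Finsler manifold with no conjugate points embeds in a complete Riemannian manifold with no conjugate points so that distances in the universal covers agree up to an arbitrarily small additive error. The Riemannian manifold may be taken to be closed when the Whitehead group vanishes. Moreover, every smooth norm on $\real^k$, strictly convex or not, is the asymptotic norm of an Abelian subgroup of the fundamental group of a closed Riemannian manifold with no conjugate points. This answers a question of Dibble about Busemann functions in the negative.
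\end{abstract}

\maketitle

\section{Introduction}

A complete Riemannian or Finsler manifold $X$ has \textbf{no conjugate points} if no nonzero Jacobi field vanishes twice or, equivalently, if every geodesic in the universal cover $\hat{X}$ is minimizing. Throughout, manifolds are connected, metrics are $C^\infty$, and Finsler metrics are reversible and strongly convex. When $X$ is closed, each Abelian subgroup of $\pi_1(X)$ is isomorphic to some $\integer^k$ \cite{Dibble}, and on it the translation length
\[
    |\gamma|_\infty = \lim_{j \to \infty} \frac{d(x,\gamma^j x)}{j}
\]
extends to a norm on $\real^k$ \cite{CrokeSchroeder,Lebedeva}, called the \textbf{asymptotic norm}. For Riemannian $X$, this norm is Euclidean in two basic cases: when the curvature is nonpositive, by the flat torus theorem \cite{GromollWolf,LawsonYau}, and when $X$ is a torus, by the solution of the Hopf conjecture due to Burago--Ivanov \cite{BuragoIvanov}. Flat Finsler tori show that both results depend on the metric being Riemannian. It will be shown here that, for subgroups in general, the distinction between Riemannian and Finsler metrics disappears.

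\begin{theorem}\label{main theorem}
    Let $N$ be a closed Finsler manifold of dimension $n \geq 2$ with no conjugate points, and let $\delta > 0$. There exist a complete Riemannian manifold $X$ of dimension $n(n+3)/2$ with no conjugate points and a $\pi_1$-injective embedding $\iota : N \to X$ whose lift satisfies
    \[
        d_{\hat{N}}(x,x') \leq d_{\hat{X}}(\hat{\iota}(x),\hat{\iota}(x')) \leq d_{\hat{N}}(x,x') + \delta
    \]
    for all $x,x' \in \hat{N}$. The image of $\iota$ lies in a compact domain with strictly convex boundary, and the geodesic flow of $N$ is smoothly conjugate to the restriction of that of $X$ to an invariant submanifold. If the Whitehead group $\Wh(\pi_1(N))$ vanishes, then $X$ may be taken to be closed.
\end{theorem}

\noindent The Whitehead group is conjectured to vanish for every torsion-free group, and it does for free Abelian groups \cite{BassHellerSwan} and for torsion-free hyperbolic and CAT(0) groups \cite{BartelsLuck}. That hypothesis, which is not removed here, enters only through a theorem of Ontaneda \cite{Ontaneda}.

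Theorem \ref{main theorem} applies, for example, to the non-Riemannian invariant Finsler metrics on an irreducible symmetric space of noncompact type and higher rank, which have the same geodesics as the symmetric metric \cite{Szabo}. Their translation lengths on a torsion-free cocompact lattice are thus realized in closed Riemannian manifolds with no conjugate points, in contrast with geometric superrigidity in nonpositive curvature \cite{MokSiuYeung}. Applied to flat tori, Theorem \ref{main theorem} realizes every strongly convex smooth norm. In that case, strong convexity turns out to be unnecessary.

\begin{theorem}\label{norms}
    Every norm on $\real^k$ that is smooth away from the origin is the asymptotic norm of a subgroup $\integer^k$ of the fundamental group of a closed Riemannian manifold with no conjugate points.
\end{theorem}

\noindent Some regularity is needed, since an asymptotic norm is differentiable at every nonzero lattice point. Thus the flat torus theorem has no counterpart for manifolds with no conjugate points, even at large scale, and the theorem of Burago--Ivanov has none for subgroups.

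Building on work of Ivanov--Kapovitch \cite{IvanovKapovitch}, Dibble \cite{Dibble} used Busemann functions to define a pairing $B$ on each Abelian subgroup. It is an inner product if it is symmetric, and he asked whether $[B(\gamma_i,\gamma_j)]$ must at least be nonsingular when the $\gamma_i$ are linearly independent. In fact, this matrix may be prescribed almost at will.

\begin{corollary}\label{matrices}
    Let $[b_{ij}]$ be a real $k \times k$ matrix with $b_{ii} = 1$ and $|b_{ij}| < 1$ for $i \neq j$, or the matrix whose entries all equal $1$. There exist a closed Riemannian manifold with no conjugate points and linearly independent commuting elements $\gamma_1,\ldots,\gamma_k$ of its fundamental group such that $B(\gamma_i,\gamma_j) = b_{ij}$.
\end{corollary}

\noindent The answer is therefore negative for every $k \geq 2$. The second case also shows that equality may hold in $|B(\alpha,\beta)| \leq |\alpha|_\infty |\beta|_\infty$ for independent $\alpha$ and $\beta$, contrary to a statement in the third section of \cite{Dibble}. The two theorems of that paper do not depend on this statement.

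The closest earlier result is OpenAI's construction \cite{OpenAI} of a closed graph manifold that has a metric with no conjugate points but none of nonpositive curvature. It follows from the topology of that example that the asymptotic norm of its gluing torus is not Euclidean. Its metric is built from a concave path of cometrics on $\tor^2$, and the observation that concavity makes the second variation nonnegative is also the starting point here. Previously, Gulliver \cite{Gulliver} had produced metrics with no conjugate points and some positive curvature, and Burns \cite{Burns} had shown that the flat strip theorem fails.

Theorem \ref{main theorem} is proved in the second section. The idea is to treat the ellipsoids inscribed in the Finsler unit balls as additional directions, in which it costs very little to move. The third section adapts this to norms that are not strongly convex and computes their Busemann functions.

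\section{Proof of Theorem \ref{main theorem}}

Denote by $F$ the Finsler metric, by $F^*$ its dual, and by $H = \frac{1}{2}(F^*)^2$ the Hamiltonian of its geodesic flow. Let $E \to N$ be the vector bundle whose fiber $E_x$ is the space of quadratic forms on $T_x^*N$. A positive definite $y \in E_x$ has a dual form $y^{-1}$ on $T_xN$. Fix an auxiliary Riemannian metric on $N$. It determines a section $e(p) = |p|^2$ of $E$, the trace inner product on each fiber, and a compatible connection $D$. Subscripts on functions will denote derivatives; in particular, a subscript $y$ denotes differentiation along the fibers of $E$.

\begin{lemma}\label{ellipsoids}
    There exist a smooth function $\Phi$ on $E$, a number $m > 0$ such that $K = \{\Phi \leq m\}$ is compact, a smooth fiber-preserving map $Q : E \to E$, and a smooth fiber-preserving embedding $\nu$ of the projectivization of $T^*N$ into $\{\Phi = 0\}$ with the following properties:
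    \begin{enumerate}
        \item[(a)] $\Phi_{yy}$ is positive definite, and $Q(y)$ is positive definite for all $y \in K$.
        \item[(b)] For each nonzero $p \in T_x^*N$, the function $V(y,p) = \frac{1}{2}Q(y)(p)$ of $y \in E_x$ has negative definite Hessian and attains the maximum value $H(p)$ at $y = \nu(p)$.
        \item[(c)] $\langle \Phi_y,V_y \rangle < 0$ whenever $y \in \partial K$ and $p \neq 0$.
    \end{enumerate}
\end{lemma}

\noindent By (b) and duality,
\begin{equation}\label{domination}
    Q(y)^{-1}(\xi) \geq F(\xi)^2
\end{equation}
for $y \in K$, with equality when $y = \nu(p)$ and $\xi = H_p(p)$.

Let $p(t)$ be the orbit of $H$ through a covector $p \in T_x^*N$ with $F^*(p) = 1$. Since $F$ is reversible, the linear map
\[
    T_xN \to E_x, \qquad \xi \mapsto p(\xi) \, \frac{D}{dt}\Big|_{t=0} \nu(p(t))\textrm{,}
\]
is unchanged when $p$ is replaced by $-p$. It is therefore a smooth function of the point $\nu(p)$, and it extends to a smooth family of linear maps $\Gamma(y) : T_xN \to E_x$, $y \in E_x$. The vector-valued one-form $\theta = Dy - \Gamma(y)\,dx$ on $E$ vanishes along each curve $\nu(p(t))$. For $\eps > 0$, define a Riemannian metric on $K$ by
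\[
    g_\eps = Q(y)^{-1}(dx) + \eps^2 |\theta|^2\textrm{.}
\]

\begin{lemma}\label{index lemma}
    For all sufficiently small $\eps$, the boundary of $(K,g_\eps)$ is strictly convex, and the index form of every geodesic segment in $K$ is nonnegative on vector fields that vanish at its endpoints.
\end{lemma}

\begin{lemma}\label{closing lemma}
    Let $K$ be any compact Riemannian manifold with connected boundary that satisfies the two conclusions of Lemma \ref{index lemma}, and let $K_0$ be obtained by removing a sufficiently thin metric collar of $\partial K$. Then $K_0$ is isometric to a domain with strictly convex boundary in a complete Riemannian manifold $X$ with no conjugate points. If $\Wh(\pi_1(\partial K)) = 0$, then $X$ may be taken to be closed.
\end{lemma}

These lemmas imply Theorem \ref{main theorem}. The fibers of $K \to N$ are balls of dimension $n(n+1)/2 \geq 3$, so $\partial K$ is connected and $\pi_1(\partial K) \cong \pi_1(K) \cong \pi_1(N)$. Choose $K_0$ to contain $\{\Phi \leq 0\}$, and let $\iota(x)$ be the point where $\Phi$ attains its minimum on $E_x$. Since $\partial K_0$ is convex, a shortest path in $K_0$ within a given homotopy class is a geodesic of $X$, and its lift to $\hat{X}$ is minimizing. Thus $\hat{K}_0 \to \hat{X}$ preserves distances, and $\iota$ is $\pi_1$-injective.

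By \eqref{domination}, the projection $K \to N$ does not increase length, and each curve $\nu(p(t))$ has the same length as the Finsler geodesic beneath it. The endpoints of such a curve may be joined to $\iota(N)$ by segments in the fibers of $\{\Phi \leq 0\}$, which have length $O(\eps)$. This gives the distance estimate once $\eps$ is small. It also shows that the curves $\nu(p(t))$ are geodesics, and the map taking a unit covector $p$ to the initial velocity of $\nu(p(t))$ is the required conjugacy.

It remains to prove the lemmas. The first is a convex extension problem of the kind studied by Ghomi \cite{Ghomi}.

\begin{proof}[Proof of Lemma \ref{ellipsoids}]
    Choose $a > 0$ such that $(F^*)^2 - 2ae$ is convex on each cotangent space. For $F^*(p) = 1$, let $\xi = H_p(p)$, so that $p(\xi) = 1$, and set
    \begin{equation}\label{nu}
        \nu(p)(q) = q(\xi)^2 + a|q - q(\xi)p|^2\textrm{.}
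    \end{equation}
    This form is positive definite and depends only on the line through $p$. The derivative of $(F^*)^2$ at $q(\xi)p$ is $2q(\xi)\xi$, which annihilates $q - q(\xi)p$. The choice of $a$ then gives
    \begin{equation}\label{inscribed}
        \nu(p)(q) + a \dist(q,\real p)^2 \leq F^*(q)^2\textrm{,}
    \end{equation}
    with equality for $q = p$. For $q \neq 0$, define an affine function on $E_x$ by
    \[
        \ell_q(y) = \frac{y(q) - F^*(q)^2}{|q|^2}\textrm{.}
    \]
    It depends only on the line through $q$, and its gradient has length one. By \eqref{inscribed}, $\ell_p(\nu(p)) = 0$ and $\ell_q(\nu(p)) \leq -a\sin^2 \angle(p,q)$.

    Choose $b > 0$ such that $b|\nu(p) - \nu(q)|^2 \leq \frac{a}{2}\sin^2 \angle(p,q)$ for all $p$ and $q$ in the same fiber, and choose $0 < m < 1$ such that $\nu \geq 5me$. Writing $\lambda(y)$ for the least eigenvalue of $y$, let
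    \[
        \Phi^0(y) = \max_q \big[ \ell_q(y) + b|y - \nu(q)|^2 \big] + A \max \{0, 4m - \lambda(y)\}\textrm{,}
    \]
    where $A$ is so large that $y \geq 3me$ on the compact set $\{\Phi^0 \leq 2\}$. Then $\Phi^0 - b|y|^2$ is convex on each fiber. At $y = \nu(p)$, the first maximum is attained only at the line through $p$, and it is nondegenerate there. By the implicit function theorem, the maximizing line depends smoothly on $y$ near the image $\Sigma$ of $\nu$. Consequently, $\nu$ is an embedding, $\Phi^0$ is smooth near $\Sigma$, and on $E_x$ the functions $\Phi^0$ and $\ell_p$ agree to first order at $\nu(p)$.

    In a local orthonormal trivialization of $E$, mollify $\Phi^0$ in all variables, and restore its values near $\Sigma$ using a cutoff function supported where $\Phi^0$ is smooth. Mollification preserves the fiberwise convexity of $\Phi^0 - b|y|^2$ and converges in $C^2$ on the support of the cutoff, so the result has positive definite fiber Hessian. A partition of unity on $N$ now yields a smooth $\Phi$ such that $\Phi_{yy} > 0$, $\Phi = \Phi^0$ near $\Sigma$, and $|\Phi - \Phi^0| < 1$ on $\{\Phi^0 \leq 2\}$. In each fiber, the convex set $\{\Phi \leq 1\}$ meets $\Sigma$ and misses $\{\Phi^0 = 2\}$. Hence $K = \{\Phi \leq m\}$ is compact, and $y \geq 3me$ on $K$.

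    Since $\Phi_y \neq 0$ on $\partial K$, there is a smooth convex function $\psi$ such that $\psi(s) = s$ for $s \leq 0$, $\psi(m) \leq 2m$, and $\psi'(m)|\Phi_y| > 1$ on $\partial K$. Let
    \begin{equation}\label{Q}
        Q(y) = y - \psi(\Phi(y))\,e\textrm{.}
    \end{equation}
    Then $Q \geq me$ on $K$, which proves (a). Properties (b) and (c) follow from the identity
    \begin{equation}\label{Q identity}
        Q(y)(p) = F^*(p)^2 + |p|^2 \big[ \ell_p(y) - \psi(\Phi(y)) \big]\textrm{.} \qedhere
    \end{equation}
\end{proof}

Having no conjugate points is not an open condition, so Lemma \ref{index lemma} requires more than the fact that geodesics of $g_\eps$ approximate those of $F$. As in Fenichel's theory of slow manifolds \cite{Fenichel}, the error will be seen to decay very rapidly with the distance from the ends of a segment. Near those ends, the boundary conditions absorb it.

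\begin{proof}[Proof of Lemma \ref{index lemma}]
    Let $\sigma : [0,T] \to K$ be a unit-speed geodesic. Below, $c$ and $C$ denote positive constants that may change from line to line. They, and the constants implicit in $O(\cdot)$, are independent of $\eps$, $\sigma$, and $T$.

    Cover $N$ by finitely many charts with orthonormal trivializations of $E$. In each, $\theta = dy - \Lambda(x,y)\,dx$ for a smooth $\Lambda$. Write $\sigma = (x,y)$, and define $p$ and $\zeta$ by $\dot{x} = Q(y)p$ and $\zeta = \eps\theta(\dot{\sigma})$, so that $2V + |\zeta|^2 = 1$. The momenta conjugate to $x$ and $y$ are $p - \eps\Lambda^{\mathsf{T}}\zeta$ and $\eps\zeta$, and the Euler--Lagrange equations give
    \begin{equation}\label{equations}
    \begin{aligned}
        \dot{x} &= V_p\textrm{,} & \dot{p} &= -V_x - \Lambda^{\mathsf{T}}V_y + O(|\zeta|)\textrm{,}\\
        \dot{y} &= \Lambda\dot{x} + \zeta/\eps\textrm{,} \qquad & \dot{\zeta} &= -V_y/\eps + O(|\zeta|)\textrm{.}
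    \end{aligned}
    \end{equation}
    It follows that
    \begin{equation}\label{convexity}
        \eps^2 \frac{d^2}{dt^2} \Phi(\sigma) = \Phi_{yy}(\zeta,\zeta) - \langle \Phi_y,V_y \rangle + O(\eps)\textrm{.}
    \end{equation}
    By (a) and (c), the right-hand side is at least $c(|\zeta|^2 + |p|^2) - C\eps > 0$ on $\partial K$, so $\partial K$ is strictly convex.

    The index form $I$ will be computed in coordinates, possibly depending on $t$, in which the Lagrangian $\frac{1}{2}g_\eps$ has the form
    \[
        L(t,x,y,\dot{x}) + \frac{\eps^2}{2} |\dot{y} - M(t,x,y,\dot{x})|^2\textrm{.}
    \]
    Here $L$ represents $\frac{1}{2}Q(y)^{-1}$, and the derivatives of $L$ and $M$ are uniformly bounded on the relevant region. Let $(u,v)$ be a variation of $(x,y)$ that vanishes at $0$ and $T$, and let $\mathcal{H}$ be the Hessian of $L$ in $(x,y,\dot{x})$ along $\sigma$, evaluated on $(u,v,\dot{u})$. Since $\eps(\dot{y} - M) = \zeta$,
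    \begin{equation}\label{index}
        I \geq \int_0^T \mathcal{H} + \eps^2|\dot{v} - dM(u,v,\dot{u})|^2 - C\eps|\zeta| \big( |u|^2 + |v|^2 + |\dot{u}|^2 \big) \, dt\textrm{.}
    \end{equation}
    Over a fixed point of $N$, the Hessian of $(y,\xi) \mapsto \frac{1}{2}Q(y)^{-1}(\xi)$ at $\xi = Q(y)p$ in the direction $(v,\eta)$ is
    \begin{equation}\label{hessian}
        Q(y)^{-1}\big( \eta - dQ(v)p \big) - V_{yy}(v,v)\textrm{,}
    \end{equation}
    which by (b) is at least $c(|\eta|^2 + |p|^2|v|^2)$.

    Suppose first that $T \leq \eps^{2/3}$. Then $\sigma$ lies over one of the fixed charts, in which $L_{xy} = O(|p|^2)$, so $\mathcal{H} \geq c|\dot{u}|^2 - C|u|^2$. By \eqref{index},
    \[
        I \geq \int_0^T c|\dot{u}|^2 + \frac{\eps^2}{2}|\dot{v}|^2 - C|u|^2 - C\eps|v|^2 \, dt\textrm{.}
    \]
    Wirtinger's inequality shows that this is nonnegative for small $\eps$.

    Suppose from now on that $T > \eps^{2/3}$. The right-hand side of \eqref{convexity} is at least $c - C|p|^2 - C\eps$ throughout $K$. If $|p|$ were ever below a suitable positive constant, then, since $\dot{p} = O(1)$, the second derivative of $\Phi(\sigma)$ would exceed $c\eps^{-2}$ on an interval of length $\eps^{2/3}$. This is impossible for small $\eps$, because $\Phi$ is bounded on $K$. Thus $c \leq |p| \leq C$ on $[0,T]$.

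    Let $z = y - \nu(p)$ and $r^2 = |z|^2 + |\zeta|^2$. By (b), $V_y = O(r)$, $V_x = H_x + O(r)$, and $V_p = H_p + O(r)$. Hence \eqref{equations} becomes
    \begin{equation}\label{slow}
        (\dot{x},\dot{p}) = (H_p,-H_x) + O(r)\textrm{.}
    \end{equation}
    The choice of $\theta$ means that $d\nu(H_p,-H_x) = \Lambda(x,\nu(p))H_p$, and so
    \[
        \dot{z} = \zeta/\eps + O(r)\textrm{,} \qquad \dot{\zeta} = -V_y/\eps + O(r)\textrm{.}
    \]
    In particular, $|\frac{d}{dt}r^2| \leq Cr^2/\eps$. By (b), $-\langle V_y,z \rangle \geq c|z|^2$. For small $\eps$, the bounded function $f = \langle z,\zeta \rangle$, which does not depend on the chart, therefore satisfies
    \[
        \dot{f} \geq cr^2/\eps \geq c|f|/\eps\textrm{.}
    \]
    Write $\tau(t) = \min\{t,T-t\}$. Following $f$ forward where it is positive and backward where it is negative, one finds that $|f| \leq C\exp(-c\tau/\eps)$. When $\tau(t) \geq \eps$,
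    \[
        r(t)^2 \leq \frac{C}{\eps}\int_{t-\eps}^{t+\eps} r^2 \leq C \big[ f(t+\eps) - f(t-\eps) \big]\textrm{.}
    \]
    Since $r$ is bounded, there is a constant $c_0 > 0$ such that $r \leq C\rho$ on $[0,T]$, where
    \[
        \rho = \exp(-c_0\tau/\eps)\textrm{.}
    \]

    Let $(\bar{x},\bar{p})$ be the orbit of $H$ that agrees with $(x,p)$ at time $T/2$, and let $\bar{\sigma} = \nu(\bar{p})$. By \eqref{slow} and Gronwall's inequality, the distance between $(x,p)$ and $(\bar{x},\bar{p})$ at time $t$ is at most
    \[
        C \, \Big| \int_{T/2}^t \exp(C|t-s|)\rho(s) \, ds \Big| \leq C\eps\rho(t)\textrm{.}
    \]
    One may thus use, at time $t$, normal coordinates for the auxiliary metric centered at $\bar{x}(t)$, determined by a parallel frame along $\bar{x}$, with $E$ trivialized by radial parallel transport. In these coordinates, the values of $(x,y,\dot{x})$ along $\sigma$ and $\bar{\sigma}$ differ by at most $C\rho$, and hence so do the Hessians of $L$. By \eqref{domination}, $L - \frac{1}{2}F^2$ is nonnegative and vanishes along $\bar{\sigma}$, so its Hessian there is nonnegative. It follows that
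    \begin{equation}\label{comparison}
        \mathcal{H} \geq \mathcal{F} - C\rho \big( |u|^2 + |v|^2 + |\dot{u}|^2 \big)\textrm{,}
    \end{equation}
    where $\mathcal{F} = \langle A_2\dot{u},\dot{u} \rangle + 2\langle A_1u,\dot{u} \rangle + \langle A_0u,u \rangle$ is the Hessian of $\frac{1}{2}F^2$ along $\bar{x}$. The $A_i$ are defined and uniformly bounded for all $t \in \real$, and $A_2 \geq c$.

    Because $F$ has no conjugate points, $\int \mathcal{F}$ is positive on nonzero compactly supported fields. As in Green's argument \cite{Green}, this produces a bounded solution of the Riccati equation. Namely, for $t \geq 0$, define a symmetric matrix $P(t)$ by letting $\langle P(t)u_0,u_0 \rangle$ be the minimum of $\int_{-1}^t \mathcal{F}$ over fields with $u(-1) = 0$ and $u(t) = u_0$. The minimizers are Jacobi fields, so $\dot{P} = A_0 - (P - A_1)^{\mathsf{T}}A_2^{-1}(P - A_1)$. A test field that is linear on $[t-1,t]$ bounds $P$ above, and extending a minimizer linearly to zero over $[t,t+1]$ bounds it below. Thus $P$, $\dot{P}$, and $S = A_2^{-1}(P - A_1)$ are uniformly bounded, and, with $w = \dot{u} - Su$,
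    \[
        \mathcal{F} - \frac{d}{dt}\langle Pu,u \rangle = \langle A_2w,w \rangle\textrm{.}
    \]

    Let $\mathcal{R}$ be the integrand in \eqref{index} minus $\frac{d}{dt}\langle Pu,u \rangle$, so that $I \geq \int_0^T \mathcal{R}$. By \eqref{comparison} and the bound $|\zeta| \leq C\rho$,
    \[
        \mathcal{R} \geq c|w|^2 - C\rho \big( |u|^2 + |v|^2 + |w|^2 \big)\textrm{.}
    \]
    By \eqref{hessian} and the lower bound on $|p|$, one also has, for small $\eps$,
    \[
        \mathcal{R} \geq c \big( |v|^2 + |w|^2 \big) - C|u|^2\textrm{.}
    \]
    The same $c$ and $C$ may be used in these two inequalities. Their convex combination, with weight $\min\{1,2C\rho/c\}$ on the second, gives $\mathcal{R} \geq \frac{c}{2}|w|^2 - C'\rho|u|^2$ for a uniform $C'$. Finally, solving $\dot{u} = Su + w$ from the nearer endpoint, where $u$ vanishes, shows that $|u|^2 \leq \exp(C\tau)\int_0^T |w|^2$. Since $\int_0^T \rho\exp(C\tau) \, dt \leq C\eps$,
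    \[
        I \geq \Big( \frac{c}{2} - C\eps \Big) \int_0^T |w|^2 \, dt \geq 0\textrm{.} \qedhere
    \]
\end{proof}

The proof of Lemma \ref{closing lemma} surrounds $K_0$ by a region of very negative curvature, an idea that goes back to Gulliver \cite{Gulliver} and was used for Anosov metrics by Chen--Erchenko--Gogolev \cite{ChenErchenkoGogolev}. To obtain a closed manifold, it uses the following relative form of Riemannian hyperbolization, which Nguyen Phan \cite{NguyenPhan} applied for a similar purpose. This is what is constructed in the proof of Theorem A of \cite{Ontaneda} before the cusp is attached; see also Theorem 1.1 of \cite{Belegradek} and the discussion there.

\begin{theorem}[Ontaneda]\label{ontaneda}
    Let $(Y,h)$ be a closed Riemannian manifold that bounds a compact smooth manifold and satisfies $\Wh(\pi_1(Y)) = 0$. For arbitrarily large $t_0$, there exists a compact Riemannian manifold of negative sectional curvature whose boundary has a collar isometric to $Y \times [t_0,t_0+1)$ with the metric $dt^2 + \exp(2t)h$.
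\end{theorem}

\begin{proof}[Proof of Lemma \ref{closing lemma}]
    For small $s_0 > 0$, write the metric near $\partial K$ as $ds^2 + h_s$ on $\partial K \times [-s_0,s_0]$, where $s = s_0$ on $\partial K$ and $\partial_sh_s > 0$. Let $K_0$ be the complement of $\{s > 0\}$. Any unit-speed geodesic $[t_0,t_1] \to K_0$ extends within $K$ for time $s_0$ at each end. A normal field $J$ along it may be extended over the added intervals by parallel transport and a linear cutoff. The hypothesis then gives a constant $C_0$ such that, with no condition on the endpoint values,
    \begin{equation}\label{free ends}
        \int_{t_0}^{t_1} |J'|^2 - \sec(J,\dot{\sigma})|J|^2 \, dt \geq -C_0 \big( |J(t_0)|^2 + |J(t_1)|^2 \big)
    \end{equation}
    for every such geodesic $\sigma$.

    Reparametrize the family $h_s$ for $s > s_0/2$ so that it is defined and nondecreasing on $[-s_0,\infty)$ and equal to a fixed metric $h$ for $s \geq s_0$. Given $\kappa \geq 2$ and $0 < \beta < s_0/2$, let $\omega$ be a smooth nondecreasing function with $\omega = 0$ for $s \leq 0$ and $\omega = \kappa$ for $s \geq \beta$. Extend the metric of $K_0$ over $\partial K \times [0,\infty)$ by
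    \[
        ds^2 + \phi(s)^2h_s\textrm{,} \qquad \phi(s) = \exp \int_0^s \omega\textrm{.}
    \]
    The level sets of $s$ have shape operator $\omega\,\mathrm{Id} + A$, where $A \geq 0$ is the shape operator for $ds^2 + h_s$. The radial curvature operator is $-(\omega' + \omega^2)\,\mathrm{Id} - 2\omega A - (A' + A^2)$. By the Gauss equation, planes tangent to a level set have curvature at most $C - \omega^2$, and by the Codazzi equation the mixed terms of the curvature tensor are $O(1/\phi)$. Therefore
    \[
        \sec \leq C - \omega^2
    \]
    for $s \geq 0$, where here and below the constants are independent of $\kappa$ and $\beta$. Fix $\kappa \geq 3(C_0 + 1)$ so large that $\sec \leq -\kappa^2/2$ for $s \geq \beta$. The function $s$ is convex, and $\ddot{s} \geq c(1 - \dot{s}^2)$ along unit-speed geodesics in the layer $\{0 \leq s \leq \beta\}$. Each passage through that layer consequently lasts for time at most $C\sqrt{\beta}$.

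    This defines a complete manifold $X$. For $s \geq s_0$, its metric multiplied by $\kappa^2$ is $dt^2 + \exp(2t)h$, where $t - \kappa s$ is constant. If $\Wh(\pi_1(\partial K)) = 0$, one may therefore cut $X$ at some level $s_1 \geq s_0 + 2$ and attach a rescaled copy of the manifold in Theorem \ref{ontaneda}. In either case, $X$ has negative curvature outside $K_1 = K_0 \cup \{0 \leq s \leq \beta\}$.

    Let $\sigma : \real \to X$ be a unit-speed geodesic and $J$ a compactly supported normal field. To each component of $\sigma^{-1}(K_1)$ assign a core: the interval on which $\sigma$ lies in $K_0$ or, if there is none, the time at which $s$ is least. Adjoin an interval of length one at each finite end of each core. By the convexity of $s$, these added intervals have disjoint interiors and are mapped into $\{0 \leq s \leq \beta + 1\}$. On any one of them,
    \[
        \max |J|^2 \leq \int |J|^2 + 2|J||J'| \leq \frac{3}{\kappa} \int |J'|^2 + \frac{\kappa^2}{2}|J|^2\textrm{,}
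    \]
    so it contributes at least $(\kappa/3 - C\kappa^2\sqrt{\beta})\max |J|^2$ to the index form. If $\beta$ was chosen small enough, this is at least $C_0\max |J|^2$, which compensates for the corresponding endpoint term in \eqref{free ends}. The rest of $\sigma$ lies in negative curvature. Thus the index form of $\sigma$ is nonnegative on all compactly supported fields, and $X$ has no conjugate points.
\end{proof}

\section{Asymptotic norms and Busemann functions}

Let $\| \cdot \|$ be a norm on $\real^k$ that is smooth away from the origin, with dual norm $\| \cdot \|_*$. The circle realizes the case $k = 1$ of Theorem \ref{norms}, so suppose $k \geq 2$. In this section, $E$ is the space of quadratic forms on $(\real^k)^*$, and $\ell_q$ is defined as before with $F^* = \| \cdot \|_*$. The construction will be invariant under translations, in which case it needs $Q$ only to be concave.

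Since $\| \cdot \|^2$ has Lipschitz gradient, $\| \cdot \|_*^2 - 2ae$ is convex for some $a > 0$. For $\| \xi \| = 1$, let $p$ be the derivative of the norm at $\xi$, and denote by $\nu_\xi$ the form on the right-hand side of \eqref{nu}. Then $\nu_\xi^{-1}(\xi) = 1$, and \eqref{inscribed} holds for $\nu_\xi$, with the same proof using subgradients in place of derivatives. Let $Z$ be the convex hull of the $\nu_\xi$, and choose $m > 0$ such that $y \geq 5me$ on $Z$. The function $\Psi = \max_q \ell_q$ is convex and $1$-Lipschitz. It vanishes at each $\nu_\xi$ and is nonpositive on $Z$.

\begin{lemma}\label{degenerate}
    There exists a smooth convex function $\Phi \geq \Psi$ on $E$ that vanishes at each $\nu_\xi$ and for which $\Omega = \{\Phi \leq m\}$ is compact, $y \geq 3me$ on $\Omega$, and $\Phi_{yy}$ is positive definite along $\partial\Omega$.
\end{lemma}

\noindent Given this, define $Q$ by \eqref{Q}, with $\psi$ chosen as before, and equip $K = \tor^k \times \Omega$ with the metric $Q(y)^{-1}(dx) + |dy|^2$. The second variation of energy is the integral of the sum of $|\dot{v}|^2$ and \eqref{hessian}, with $\eta = \dot{u}$, so it is nonnegative. Property (c) follows from \eqref{Q identity}, and \eqref{convexity} holds with $\eps = 1$ and no error term, so $\partial K$ is strictly convex. Since $\pi_1(\partial K) \cong \integer^k$ has trivial Whitehead group, Lemma \ref{closing lemma} provides a closed manifold $X$ with no conjugate points, and one may suppose that $K_0$ contains $\tor^k \times Z$.

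By \eqref{Q identity} and the inequalities $\psi(\Phi) \geq \Phi \geq \Psi$, one has $Q(y)^{-1} \geq \| \cdot \|^2$ on $\Omega$. Since $Q(\nu_\xi) = \nu_\xi$, straight lines in the direction $\xi$ over the point $\nu_\xi$ have their normed length. Distances between points of $\real^k \times Z$ in $\hat{K}_0$, and hence in $\hat{X}$, thus differ by a bounded amount from the normed distances between their projections to $\real^k$. Theorem \ref{norms} follows.

\begin{proof}[Proof of Lemma \ref{degenerate}]
    The first step is to show that $\Psi$ is smooth near $Z_0 = Z \cap \{\Psi = 0\}$. For positive definite $y$, let
    \[
        \mu(y) = \max_{\eta \neq 0} \frac{\| \eta \|^2}{y^{-1}(\eta)} = \max_{q \neq 0} \frac{y(q)}{\| q \|_*^2}\textrm{,}
    \]
    so that $\mu(y) = 1$ exactly when $\Psi(y) = 0$. Let $y \in Z_0$, and choose $p$ such that $\ell_p(y) = 0$. Write $y$ as a convex combination, with positive coefficients, of forms $\nu_\xi$. By \eqref{inscribed}, the derivative of the norm at each of these $\xi$ is proportional to $p$, and the form $\tilde{y} = y + a\dist(\cdot,\real p)^2$ satisfies $\tilde{y} \leq \| \cdot \|_*^2$. Hence
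    \[
        \| \cdot \|^2 \leq \tilde{y}^{-1} \leq y^{-1}\textrm{,}
    \]
    and $y^{-1} - \tilde{y}^{-1}$ has rank $k - 1$. The smooth function $\| \eta \|^2/y^{-1}(\eta)$ on projective space therefore attains its maximum at a single, nondegenerate point. It follows that $\mu$ is smooth near $y$, and its derivative in the direction $e$ is positive. Since $\Psi$ solves $\mu(y - \Psi(y)e) = 1$, it is smooth near $y$ as well.

    Let $U$ be an open neighborhood of $Z_0$ on which $\Psi$ is smooth. By compactness, there exists $0 < b < m/4$ such that $\Psi \leq -2b$ at all points outside $U$ that are sufficiently close to $Z$. Since $\Psi \leq \dist(\cdot,Z)$, one may choose $A$ so large that $A\dist(\cdot,Z) \geq \Psi + 2b$ outside $U$, and also so that $y \geq 3me$ and $\Psi \leq m/2$ wherever $A\dist(y,Z) \leq 2m$. Mollifying $A\dist(\cdot,Z) - b$ with a symmetric kernel and adding a small multiple of $|y|^2$ produces a smooth function $\Theta$ with positive definite Hessian such that $\Theta \geq A\dist(\cdot,Z) - b$ everywhere and $\Theta < -b/2$ on $Z$.

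    Let $\chi$ be a smooth convex function with $\chi(s) = \max\{s,0\}$ for $|s| \geq b/2$, and let
    \[
        \Phi = \Theta + \chi(\Psi - \Theta)\textrm{.}
    \]
    This is a convex function of the pair $(\Theta,\Psi)$ that is nondecreasing in each variable, so it is convex on $E$. It lies between $\max\{\Theta,\Psi\}$ and $\max\{\Theta,\Psi\} + b/2$. It equals $\Theta$ near the complement of $U$, so it is smooth, and it equals $\Psi$ near $Z_0$. On $\Omega$, one has $A\dist(y,Z) \leq 2m$. Thus $\Omega$ is compact, and $y \geq 3me$ and $\Psi \leq m/2$ there. On $\partial\Omega$, this forces $\Theta \geq m - b/2 > \Psi + b/2$, so $\Phi = \Theta$ near $\partial\Omega$.
\end{proof}

Now let $X$ be any closed Riemannian manifold with no conjugate points, and let $\integer^k \subseteq \pi_1(X)$ have asymptotic norm $\| \cdot \|$. For nonzero $\beta \in \integer^k$, let $\sigma$ be a unit-speed axis of $\beta$, with Busemann function $b_\beta(x) = \lim_{t \to \infty} [d(x,\sigma(t)) - t]$. Ivanov--Kapovitch \cite[Lemma 4.1]{IvanovKapovitch} proved that $b_\beta(x) - b_\beta(\alpha x)$ is independent of $x$ whenever $\alpha$ commutes with $\beta$. The pairing of \cite{Dibble}, normalized so that $B(\beta,\beta) = \| \beta \|^2$, is
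\[
    B(\alpha,\beta) = \| \beta \| \big[ b_\beta(x) - b_\beta(\alpha x) \big]\textrm{.}
\]
It is linear in $\alpha$. For $x = \sigma(0)$ and $j \to \infty$,
\[
    \| j\beta + \alpha \| \leq d(\alpha^{-1}x,\beta^jx) = j\| \beta \| + B(\alpha,\beta)/\| \beta \| + o(1)\textrm{.}
\]
The directional derivative of the norm at $\beta$ is thus a sublinear function bounded above by a linear one, so the two are equal. In other words, the norm is differentiable at $\beta$, and $B(\cdot,\beta)$ is the derivative of $\frac{1}{2}\| \cdot \|^2$ there.

\begin{proof}[Proof of Corollary \ref{matrices}]
    Let $\gamma_1,\ldots,\gamma_k$ be the standard basis of $\integer^k$, and define linear functions $f_j$ on $\real^k$ by $f_j(\gamma_i) = b_{ij}$. In the first case, choose a smooth even convex function $\chi \geq 0$ that satisfies $\chi(1) = 1$ and vanishes near $1/2$ and near each $b_{ij}$ with $i \neq j$. The set
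    \[
        \Big\{ \xi \in \real^k \,\Big|\, \sum_j \chi(f_j(\xi)) + \sum_i \chi(\xi_i/2) \leq 1 \Big\}
    \]
    is the unit ball of a norm that is smooth away from the origin and equals $f_j$ near $\gamma_j$. By Theorem \ref{norms}, this is an asymptotic norm, and then $B(\gamma_i,\gamma_j) = f_j(\gamma_i) = b_{ij}$. In the second case, the $f_j$ coincide, and the same argument applies with only one term in the first sum and with $\chi$ required to vanish only near $1/2$.
\end{proof}

The results above do not decide whether these fundamental groups must be semihyperbolic or satisfy a quadratic isoperimetric inequality (cf. \cite{IvanovKapovitch}). They do remove the evident obstruction to one test case. In Gersten's group \cite{Gersten}
\[
    G = \langle a,t,u,v \mid at = ta,\ utu^{-1} = ta,\ vtv^{-1} = ta^2 \rangle\textrm{,}
\]
the elements $t$, $ta$, and $ta^2$ are conjugate, so any asymptotic norm on $\langle a,t \rangle \cong \integer^2$ would have a segment in its unit sphere. That is impossible in nonpositive curvature, but it is permitted by Theorem \ref{norms}.

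\begin{question}
    Does $G$ embed in the fundamental group of a closed Riemannian manifold with no conjugate points?
\end{question}

\end{document}
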